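# General-Relativistic Roche-Lobe-Overflow Prescription: a Bound on the Mass-Transfer Rate and Its Second Post-Newtonian Expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

Roche-lobe overflow rates are normally computed for a steady stream that is assumed to be sonic at the inner Lagrangian point, and their relativistic form has been treated only at first post-Newtonian (1PN) order. We derive the optically thin and optically thick mass-transfer functions exactly in any helically symmetric spacetime. We then prove that they bound three-dimensional, time-dependent flows, with shocks, the Coriolis force and frame dragging included. For an initially hydrostatic isothermal envelope without backflow, the mean rate never exceeds the relativistic Ritter rate, and the constant is optimal. For a slightly overfilling $\Gamma=5/3$ polytrope it never exceeds $256/243$ times the relativistic Kolb–Ritter rate. For a narrow stream, gravity enters both rates through the overfill and one gauge-invariant factor. We obtain this factor in closed form at 2PN order for every mass ratio, and to all orders for a light donor around a Kerr black hole. The calculation also corrects the existing 1PN rates.

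## I. Introduction

Ultracompact X-ray binaries, interacting white-dwarf pairs and stars spiralling into massive black holes all evolve by mass transfer. The rate is controlled by the flow through the inner Lagrangian point $L_1$.

The classical theory of Roche-lobe overflow (RLO) treats $L_1$ as the throat of a nozzle [1,2]. Ritter [3] obtained the optically thin rate, and Kolb and Ritter [4] the optically thick rate. Both assume a steady flow that is sonic on a plane, and both omit the Coriolis force. Other nozzle geometries have been proposed [5]. In the Newtonian simulations of Ryu et al. [6] the sonic surface is curved, and the rate through $L_1$ lies below the classical value by up to a factor of about two.

Relativistic work has mostly concerned the shape of the lobe. Ratković, Prakash and Lattimer [7] computed it at 2PN order, with one term approximated near the donor. The tidal problem in Kerr spacetime was treated in Refs. [8–10]. Zhang, Yang, Zhang and Yu [11] recently turned to the rate. They identified the 1PN Roche potential with the logarithm of the norm of the helical Killing vector, and proposed 1PN versions of the two classical formulas. These retain the steady sonic stream and are expressed through a coordinate Hessian that is left unevaluated.

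Here we remove the PN truncation from the hydrodynamics, and replace the steady sonic assumption by an inequality that holds for time-dependent flows. To our knowledge this inequality is new even in Newtonian gravity. Its steady case is the familiar nozzle argument, which has also been used to bound rotating flows in oceanography [12]. The time-dependent case uses the relative-energy method [13], in a covariant form close to the information current of Gavassino, Antonelli and Haskell [14].

Section II contains the exact theory. Section III evaluates the gravitational factor, and Sec. IV gives values for representative binaries. We set $G=c=1$. Body 1 is the accretor and body 2 the donor.

## II. Relativistic Mass Transfer Model

### A. Relativistic Hydrodynamics

We assume a Killing vector $k=\partial_t+\omega\partial_\varphi$, as is usual for circular binaries [15], which is timelike in the region of interest. In corotating coordinates $k=\partial_t$ and

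$$ds^2=-N^2(dt-a_i dx^i)^2+\sigma_{ij}dx^idx^j ,\qquad N^2=-k^2 . \tag{1}$$

The slices of constant $t$ are spacelike. The field $a_i$ carries the Coriolis force and frame dragging. As in Ref. [11], the motion of the gas does not change the metric. The Einstein equations are not used in this section.

The gas has stress tensor $T^{\mu\nu}=\rho h u^\mu u^\nu+pg^{\mu\nu}$, where $\rho$ is the rest-mass density and $h=(e+p)/\rho$. The donor envelope defines a reference barotrope $\bar h(\rho)$, with

$$d\bar p=\rho\,d\bar h,\qquad 0<c_s^2=\frac{d\ln\bar h}{d\ln\rho}<1 .$$

We write $P(H)$ for its pressure at enthalpy $H$, and set $P=0$ below the vacuum value of $\bar h$. The moving gas may be hotter than the reference state:

$$e=\bar e(\rho)+e_{\rm th},\qquad p=\bar p(\rho)+p_{\rm th},\qquad 0\le p_{\rm th}\le e_{\rm th}. \tag{2}$$

This covers a shock-heated ideal gas with $\Gamma\le2$.

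We use only two balance laws,

$$\nabla_\mu(\rho u^\mu)=0,\qquad \nabla_\mu(-T^{\mu\nu}k_\nu)\le0 . \tag{3}$$

They are understood in the sense of distributions, for bounded fields with boundary traces. Shocks and energy losses are therefore allowed.

Let $\gamma=-u\cdot k/N=(1-v^2)^{-1/2}$ be the Lorentz factor relative to corotating observers, and let $\mathcal B=hN\gamma$ be the Bernoulli function. Then

$$-T^{\mu\nu}k_\nu=\rho\mathcal B u^\mu-pk^\mu . \tag{4}$$

By Eq. (3), $\mathcal B$ cannot increase along the streamlines of a steady flow.

### B. Relativistic Roche Potential

The Roche potential is $\phi=\ln N$. A corotating envelope in equilibrium has $\bar hN=\mathcal B_0$, a constant.

The point $L_1$ is a nondegenerate saddle of $\phi$. Denote the eigenvalues of its Hessian with respect to $\sigma_{ij}$ by $-\lambda_x<0<\lambda_y,\lambda_z$. We define the **throat factor**

$$\mathcal G=\frac{\omega^2N_L}{\sqrt{\lambda_y\lambda_z}},\qquad N_L=N(L_1). \tag{5}$$

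It is independent of coordinates once $k$ is normalized to the time of a distant observer.

Let $D$ be a bounded region with boundary $S\cup S_0$. Mass loss is measured across $S$, and $S_0$ is an optional inner boundary. For a binary we take $S$ to be a closed surface around the donor through $L_1$. It is tangent there to the two positive eigenvectors, and $\phi|_S$ attains its minimum only at $L_1$.

Since $\sqrt{-g}=N\sqrt\sigma$, the outward mass flux per unit $t$ and per unit $\sigma$-area is $F=N\rho u^i\hat n_i$, where $\hat n_i$ is the unit normal. Define

$$j(H)=\max_{\rho:\ \bar h(\rho)\le H}\ \rho\sqrt{H^2/\bar h(\rho)^2-1}, \tag{6}$$

with $j=0$ if no such density exists. The function $j$ is nondecreasing. The logarithmic derivative of the maximized expression with respect to $\ln\rho$ is $1-c_s^2/v^2$, so the maximum is the sonic state.

We have $\sigma_{ij}u^iu^j=\gamma^2-1$ and $\gamma=\mathcal B/(Nh)\le\mathcal B/(N\bar h)$. Every state of the gas therefore obeys

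$$F\le N\,j(\mathcal B/N). \tag{7}$$

The exact relativistic form of the sonic-throat prescription is

$$\dot M_*=\int_S N\,j(\mathcal B_0/N)\,dA . \tag{8}$$

### C. Bound on the Transferred Mass

In an unsteady flow, pressure work can raise $\mathcal B$ above $\mathcal B_0$, so Eq. (7) alone gives no bound. We control the excess with the available-energy current

$$\mathcal E^\mu=\rho(\mathcal B-\mathcal B_0)u^\mu+\big[P(\mathcal B_0/N)-p\big]k^\mu . \tag{9}$$

It vanishes in the equilibrium state. The vector $P(\mathcal B_0/N)k^\mu$ is divergence-free, so Eqs. (3) and (4) give $\nabla_\mu\mathcal E^\mu\le0$.

**Lemma.** *The vector $\mathcal E^\mu$ is future-directed causal or zero.*

*Proof.* In vacuum $\mathcal E^\mu=Pk^\mu$, and the claim is clear. Otherwise let $\ell$ be future-directed and null, with $-k\cdot\ell=N$. Put $s=-u\cdot\ell$ and $H=\mathcal B_0/N$. Then $s$ lies between $\gamma(1-v)$ and $\gamma(1+v)$, so $\gamma s\ge(s^2+1)/2$. Hence

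$$
\begin{aligned}
-\frac{\ell\cdot\mathcal E}{N}&=\rho s(h\gamma-H)+P(H)-p\\
&\ge\frac{\rho}{2\bar h}(\bar hs-H)^2+\Big[P(H)-P(\bar h)-\frac{\rho}{2\bar h}(H^2-\bar h^2)\Big]+\frac{e_{\rm th}-p_{\rm th}}2 .
\end{aligned}\tag{10}
$$

The derivative $dP/d(H^2)=\rho(H)/(2H)$ is nondecreasing because $c_s<1$. Thus $P$ is convex in $H^2$, and the bracket is nonnegative. The other two terms are nonnegative as well. So $\ell\cdot\mathcal E\le0$ for every future-directed null $\ell$, which proves the claim. ∎

It follows that $E(t)=\int_D N\sqrt\sigma\,\mathcal E^t\,d^3x\ge0$. If the gas in $D$ starts in equilibrium, then $E(0)=0$.

**Theorem.** *Let $M(T)$ be the net rest mass that leaves through $S$ during $0\le t\le T$.*

*(a) If $\mathcal B\le\mathcal B_0$ on $S$, then $M(T)\le T\dot M_*$. This includes every steady flow whose streamlines start with $\mathcal B\le\mathcal B_0$.*

*(b) Fix $\Lambda>\mathcal B_0$. Assume that no net flux of $\mathcal E^\mu$ enters through $S_0$, and that any gas entering through $S$ has $\mathcal B\le\Lambda$. Then*

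$$M(T)\le\frac{E(0)}{\Lambda-\mathcal B_0}+\frac{T}{\Lambda-\mathcal B_0}\int_S N\sup_{0<\mathcal B\le\Lambda}\big[(\Lambda-\mathcal B)\,j(\mathcal B/N)\big]dA . \tag{11}$$

The condition on $S_0$ holds if $S_0$ is absent, if it is impermeable, or if gas crosses it with $\mathcal B=\mathcal B_0$. The condition on $S$ holds for every $\Lambda$ if there is no backflow.

*Proof.* Part (a) follows from Eq. (7) and the monotonicity of $j$.

For part (b), note that $k^i=0$, so the flux of $\mathcal E^\mu$ through $S$ is $F(\mathcal B-\mathcal B_0)$. Integrate $\nabla_\mu\mathcal E^\mu\le0$ over $[0,T]\times D$ and use the Lemma:

$$\int_0^T\!\!\int_S F(\mathcal B-\mathcal B_0)\,dA\,dt\le E(0)-E(T)\le E(0).$$

Therefore

$$(\Lambda-\mathcal B_0)M(T)\le E(0)+\int_0^T\!\!\int_S F(\Lambda-\mathcal B)\,dA\,dt .$$

Where $F<0$, the last integrand is nonpositive by assumption. It is also nonpositive where $F\ge0$ and $\mathcal B>\Lambda$. Everywhere else Eq. (7) bounds it by the integrand of Eq. (11). ∎

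### D. Optically-thin Mass Transfer Function

Consider an ideal gas held at constant temperature, with $p=c_T^2\rho$. Its Euler equation is

$$u^\nu\nabla_\nu u_\mu=-w(\delta_\mu^\nu+u_\mu u^\nu)\nabla_\nu\ln\rho,\qquad w=\frac{c_T^2}{1+\Gamma c_T^2/(\Gamma-1)} .$$

This is also the Euler equation of the barotrope $\bar h=(\rho/\rho_{\rm ph})^w$, where $\rho_{\rm ph}$ is the photospheric density. We adopt that barotrope, with Eq. (3) as the admissibility condition at shocks. Then $c_s^2=w<1$ and $\mathcal B_0=N_{\rm ph}$.

The sonic state has $\bar h=H\sqrt{1-w}$, and Eq. (8) becomes

$$\dot M_{\rm thin}=\rho_{\rm ph}\sqrt w\,(1-w)^{\frac{1-w}{2w}}\int_S N\Big(\frac{N_{\rm ph}}N\Big)^{1/w}dA . \tag{12}$$

This is exact in both the gravitational field and the temperature.

Now choose $\Lambda=(1+w)\mathcal B_0$ in Eq. (11). Since $j\propto H^{1/w}$, the supremum is attained at $\mathcal B=\Lambda/(1+w)=\mathcal B_0$ at every point of $S$. Thus

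$$\boxed{\,M(T)\le T\,\dot M_{\rm thin}+\frac{E(0)}{w\mathcal B_0}\,} \tag{13}$$

For hydrostatic initial data the last term vanishes. No time dependence, shock pattern or vorticity can then raise the mean rate above Eq. (12).

For a narrow stream, with overfill $\Delta\phi=\ln(N_{\rm ph}/N_L)$, Appendix A gives

$$\dot M_{\rm thin}=\frac{2\pi\mathcal G}{\omega^2}\,\rho_{\rm ph}\,w^{3/2}\exp\Big(\frac{\Delta\phi}{w}-\frac12\Big)\,[1+O(w)] . \tag{14}$$

The Newtonian limit is Ritter's formula.

*The constant in Eq. (13) is optimal.* Take a tube with impermeable side walls in the static metric

$$ds^2=N_2(y,z)^2\big[-N_1(x)^2dt^2+dx^2\big]+dy^2+dz^2 ,$$

where $N_1$ has a single nondegenerate maximum at $x=0$. Let the gas move along $x$ with speed $v(x)$ and density $\rho_1(x)N_2^{-1/w}$. Its transverse acceleration is $\partial_\perp\ln N_2$ for any $v$, so the transverse Euler equations hold. The remaining equations are

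$$\bar h(\rho_1)N_1\gamma=\mathcal B_0,\qquad N_1\rho_1\gamma v=\text{const}.$$

The function $N_1j(\mathcal B_0/N_1)\propto N_1^{1-1/w}$ is smallest at $x=0$. With the constant equal to this smallest value, there is a solution that is subsonic for $x<0$ and supersonic for $x>0$. It is sonic on the whole section $x=0$, so its rate equals Eq. (12).

*The Coriolis force prevents a smooth steady flow from attaining the bound in the local Newtonian problem.* There $\phi=\frac12(-\lambda_xx^2+\lambda_yy^2+\lambda_zz^2)$ and $S$ is the plane $x=0$. Suppose that a $C^2$ steady flow with $\mathcal B\le\mathcal B_0$ attains the bound. Then $\mathbf v=c_T\hat{\mathbf x}$ and $\rho\propto e^{-\phi/c_T^2}$ on $S$.

The transverse Euler equations give $\partial_xv_y=-2\omega$ and $\partial_xv_z=0$ on $S$. Every steady isothermal flow also satisfies $c_T^2\nabla\cdot\mathbf v=\mathbf v\cdot\nabla(v^2/2+\phi)$. The $x$ derivative of this identity on $S$ reduces to

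$$2(\partial_xv_x)^2=\lambda_x-4\omega^2+2\omega\lambda_y\,y/c_T .$$

For $\omega\ne0$ the right side is negative on part of $S$, which is a contradiction.

### E. Optically-thick Mass Transfer Function

Take $\bar p=K\rho^\Gamma$ with $\Gamma=1+1/n\le2$, so that $\bar h=1+(n+1)K\rho^{1/n}$. We identify the photosphere with the surface of the polytrope, so again $\mathcal B_0=N_{\rm ph}$.

Since $c_s^2=(\bar h-1)/(n\bar h)$, the sonic state is parametrized by $\tau=c_s^2\in[0,1/n)$:

$$H=\frac1{(1-n\tau)\sqrt{1-\tau}},\qquad j=\Big[\frac{\tau}{\Gamma K(1-n\tau)}\Big]^n\sqrt{\frac\tau{1-\tau}} . \tag{15}$$

Equations (8) and (15) give the exact optically thick function $\dot M_{\rm thick}$. For small overfill, with $\alpha=n+\frac12$, Appendix A gives

$$\dot M_{\rm thick}=\frac{2\pi\mathcal G}{\omega^2}\,\frac{\alpha}{\alpha+1}\,(\Gamma K)^{-n}\Big(\frac{\Delta\phi}\alpha\Big)^{\alpha+1}[1+O(\Delta\phi)] . \tag{16}$$

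The Newtonian limit is the Kolb–Ritter rate for a polytrope.

Steady flows obey part (a) of the Theorem. For time-dependent flows with $E(0)=0$, we choose $\Lambda=\mathcal B_0e^{\Delta\phi/(\alpha+1)}$ in part (b). Appendix A then yields

$$\boxed{\,\frac{M(T)}T\le\frac{\alpha^\alpha(\alpha+2)^{\alpha+1}}{(\alpha+1)^{2\alpha+1}}\;\dot M_{\rm thick}\,[1+O(\Delta\phi)]\,} \tag{17}$$

The prefactor is $256/243\simeq1.053$ for $\Gamma=5/3$, and about $1.024$ for $\Gamma=4/3$.

## III. Throat Factor of a Compact Binary

### A. Second Post-Newtonian Order

We now take two nonspinning point masses on a circular orbit, in harmonic coordinates. Define

$$m=m_1+m_2,\quad X_A=\frac{m_A}m,\quad \eta=X_1X_2,\quad \chi=X_1-X_2,\quad \beta=(m\omega)^{1/3}.$$

Lengths are measured in units of the separation $r_{12}$, and $\epsilon=m/r_{12}$. The standard circular-orbit relations are [16]

$$
\begin{aligned}
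\omega^2&=\epsilon\kappa,\qquad \kappa=1+\kappa_1\epsilon+\kappa_2\epsilon^2,\qquad \kappa_1=\eta-3,\quad \kappa_2=6+\tfrac{41}4\eta+\eta^2,\\
\epsilon&=\beta^2\big[1+(1-\tfrac\eta3)\beta^2+(1-\tfrac{65}{12}\eta)\beta^4\big].
\end{aligned}\tag{18}
$$

We place the bodies at $x=X_2$ and $x=-X_1$. The rotation axis is then at $x=-3\eta\chi\epsilon^2$ [16]. On the segment between the bodies, $r_1=X_2-x$ and $r_2=X_1+x$.

The symbol $\sum$ means that the image under $1\leftrightarrow2$, $(x,y)\to(-x,-y)$ is added. In particular we write $U=\sum X_1/r_1$ and $A=\sum X_1/r_1^3$.

Near the segment,

$$N^2=1-2\epsilon f(x)+\epsilon\big[B(x)y^2+C(x)z^2\big]+\dots,\qquad B=C-Y. \tag{19}$$

We expand $f=f_0+\epsilon f_1+\epsilon^2f_2$, and likewise $B$, $C$ and $Y$. Appendix B reduces the metric of Blanchet, Faye and Ponsot [17] to this form. At Newtonian order, $f_0=U+x^2/2$, $C_0=A$ and $Y_0=1$. At 1PN order,

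$$
\begin{aligned}
f_1&=5\eta-\chi x+\tfrac12(\eta-3)x^2-\sum\Big[\frac{X_1^2}{r_1^2}+\frac{\eta(3+X_2)}{r_1}\Big],\\
C_1&=-\sum\Big[\frac{2X_1^2}{r_1^4}+\frac{\eta(3+X_2)}{r_1^3}+\frac\eta{2r_1^2}+\frac{4\eta-X_1}{r_1}\Big],\\
Y_1&=\eta-3+\sum\Big[\frac{2X_1}{r_1}-\frac{\eta X_2}{r_1^3}\Big].
\end{aligned}\tag{20}
$$

At 2PN order,

$$
\begin{aligned}
f_2={}&\tfrac12-\tfrac{61}8\eta+\tfrac54\eta^2+(3+\tfrac52\eta)\chi x+(3+\tfrac{19}8\eta+\tfrac12\eta^2)x^2\\
&+\sum\Big[\frac{X_1^3}{r_1^3}+\frac{\eta X_1(4+X_2)}{r_1^2}+\frac{\eta(\frac{11}2-2X_2+2X_2^2+X_2^3)}{r_1}\Big],\\
C_2={}&\tfrac74\eta+\sum\Big[\frac{3X_1^3}{r_1^5}+\frac{2\eta X_1(4+X_2)}{r_1^4}+\frac{\eta(\frac{33}2-14X_2+2X_2^2+X_2^3)}{r_1^3}\\
&\qquad\qquad+\frac{X_1^2+\frac12\eta X_1(15-X_2)}{r_1^2}+\frac{\eta(8-\frac{11}2X_2+4X_2^2)-3X_1}{r_1}\Big],\\
Y_2={}&6+\tfrac{25}4\eta+\eta^2+\sum\Big[\frac{2\eta^2}{r_1^4}+\frac{\eta(X_2^3+2X_2^2+3X_2-4)}{r_1^3}\\
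&\qquad\qquad+\frac{X_1^2+\eta(\frac32X_2^2-2)}{r_1^2}+\frac{\eta(4X_2^2-10)-6X_1}{r_1}\Big].
\end{aligned}\tag{21}
$$

The measure factor on the segment is

$$\mathcal M\equiv N\sqrt{\sigma_{yy}\sigma_{zz}}=\exp(\epsilon U+\epsilon^2\mathcal M_2),\qquad \mathcal M_2=3\eta-\sum\Big[\frac{X_1^2}{r_1^2}+\frac\eta{r_1}\Big]. \tag{22}$$

The symmetries $z\to-z$ and $(t,y)\to(-t,-y)$ make both $\sigma_{ij}$ and the Hessian diagonal on the segment. Hence $\lambda_y=\epsilon B/(N^2\sigma_{yy})$ and $\lambda_z=\epsilon C/(N^2\sigma_{zz})$. Equation (5) becomes

$$\mathcal G=\frac{\kappa N^2\mathcal M}{\sqrt{BC}}\qquad\text{at the root of } f'(x)=0 . \tag{23}$$

The logarithm of the right side is $\Psi_0+\epsilon\Psi_1+\epsilon^2\Psi_2$, where

$$
\begin{aligned}
\Psi_0&=-\tfrac12\ln[A(A-1)],\\
\Psi_1&=\kappa_1+U-2f_0-\frac12\Big(\frac{B_1}{B_0}+\frac{C_1}{C_0}\Big),\\
\Psi_2&=\kappa_2-\frac{\kappa_1^2}2+\mathcal M_2-2f_1-2f_0^2-\frac12\Big(\frac{B_2}{B_0}+\frac{C_2}{C_0}\Big)+\frac14\Big(\frac{B_1^2}{B_0^2}+\frac{C_1^2}{C_0^2}\Big).
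\end{aligned}
$$

From here on, all functions are evaluated at the Newtonian $L_1$ point, which satisfies

$$\frac{m_2}{m_1}=\frac{r_2^3(3-3r_2+r_2^2)}{(1-r_2)^3(1+r_2+r_2^2)} . \tag{24}$$

Since $f_0''=2A+1$, the root of $f'$ is displaced from this point by $\epsilon\xi_1+\epsilon^2\xi_2$, with

$$\xi_1=-\frac{f_1'}{2A+1},\qquad \xi_2=-\frac{f_2'+f_1''\xi_1+A'\xi_1^2}{2A+1}.$$

Taylor expansion and Eq. (18) give

$$\boxed{\,\mathcal G=\frac{\exp[g_1\beta^2+g_2\beta^4+\dots]}{\sqrt{A(A-1)}}\,} \tag{25}$$

with

$$
\begin{aligned}
g_1&=\Psi_1+\Psi_0'\xi_1,\\
g_2&=\Psi_2+\Psi_1'\xi_1+\Psi_0'\xi_2+\tfrac12\Psi_0''\xi_1^2+(1-\tfrac\eta3)g_1 .
\end{aligned}\tag{26}
$$

The redshift that enters the overfill is

$$N_L^2=1-2\epsilon\Big[f_0+\epsilon f_1+\epsilon^2\Big(f_2-\frac{f_1'^2}{2(2A+1)}\Big)\Big]. \tag{27}$$

By Eq. (24), $g_1$ and $g_2$ are rational functions of the single parameter $r_2$. They are gauge invariant, because $\mathcal G$ and $\beta$ are.

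### B. Comparison with the 1PN Prescription

At 1PN order our $\phi$ is the potential of Ref. [11], but the rates differ. In terms of the coordinate Hessian used there,

$$\frac{N_L}{\sqrt{\lambda_y\lambda_z}}=\frac{\mathcal M}{\sqrt{\phi_{,yy}\phi_{,zz}}},\qquad \mathcal M=1+\epsilon U+\dots$$

The factor $\mathcal M$ converts coordinate area to proper area, and local time to the time of a distant observer. Without it the rate would change under a rescaling of the coordinates.

In place of $\mathcal M$, Ref. [11] has $1$ in the optically thick case. In the optically thin case it has $1+\epsilon(2U+x^2/2)$, apart from thermal terms. For equal masses these choices shift $g_1$ by $-2$ and $+2$, whereas $g_1$ itself is $-0.38$.

### C. Light Donor in Kerr Spacetime

Let $m_2\ll m_1$, and let the donor follow a circular equatorial geodesic of Boyer–Lindquist radius $r$ around a hole with spin parameter $a$. Define

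$$\varpi^2=\frac{m_1}{r^3},\qquad \Pi=r^2-3m_1r+2a\sqrt{m_1r},\qquad \zeta=\frac{r^2-2m_1r+a^2}\Pi .$$

The orbit has $\omega=\varpi/(1+a\varpi)$ and $N=\sqrt\Pi/[r(1+a\varpi)]$. In proper coordinates centred on the donor, the known corotating tidal potential is [8–10]

$$\phi=\text{const}-\frac{m_2}{|\mathbf x|}-\frac32\zeta\varpi^2x^2+\frac12(3\zeta-2)\varpi^2z^2 .$$

At its saddle $m_2/|x|^3=3\zeta\varpi^2$. Hence $\lambda_y=3\zeta\varpi^2$ and $\lambda_z=(6\zeta-2)\varpi^2$. To leading order in $m_2/m_1$, and to all PN orders,

$$\mathcal G=\frac{\sqrt\Pi}{r(1+a\varpi)^3\sqrt{6\zeta(3\zeta-1)}} . \tag{28}$$

In this limit the outer saddle has the same height and the same $\mathcal G$ at leading order. It contributes a second term to Eq. (8) once the overfill reaches it.

For $a=0$,

$$\sqrt{12}\,\mathcal G=\frac{(1-3\beta^2)^{3/2}}{\sqrt{(1-2\beta^2)(1-\frac32\beta^2)}}=\exp\Big(-\frac{11}4\beta^2-\frac{83}{16}\beta^4+\dots\Big). \tag{29}$$

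This provides an independent test of Sec. III A. As $X_2\to0$, the condition $f'=0$ gives $X_2/r_2^3\to3(1+\epsilon+\frac72\epsilon^2)$. Equations (19)–(22) then give

$$B=3-6\epsilon+12\epsilon^2,\quad C=4-10\epsilon+16\epsilon^2,\quad N^2=1-3\epsilon+3\epsilon^2,\quad \ln\mathcal M=\epsilon-\epsilon^2 .$$

With $\epsilon=\beta^2+\beta^4$, Eq. (23) reproduces both coefficients in Eq. (29).

## IV. Results for Representative Binaries

Table I lists values of Eq. (26), evaluated by hand at rational $r_2$. The coefficients are unchanged under $m_1\leftrightarrow m_2$.

**Table I.** Coefficients of the throat factor.

| $r_2$ | $m_2/m_1$ | $A$ | $g_1$ | $g_2$ |
|---|---|---|---|---|
| $0$ | $0$ | $4$ | $-11/4$ | $-83/16$ |
| $1/4$ | $37/567$ | $6.146$ | $-1.59$ | $-4.47$ |
| $1/3$ | $19/104$ | $7.024$ | $-1.05$ | $-4.15$ |
| $1/2$ | $1$ | $8$ | $-43/112$ | $-71185/18816$ |

For equal masses, Eq. (27) gives

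$$N_L^2=1-4\beta^2+\tfrac{29}6\beta^4-\tfrac{115}{32}\beta^6 .$$

In every row of Table I, relativity lowers the rate at fixed masses, frequency and invariant overfill $\Delta\phi$. For a binary like 4U 1820-30, with a period of 685 s and $m\simeq1.5M_\odot$, we have $\beta^2\simeq1.7\times10^{-5}$. The correction is then a few parts in $10^5$.

Near a massive black hole the correction is of order unity. At the innermost stable circular orbit of a Schwarzschild hole, $\beta^2=1/6$, and Eq. (29) gives exactly one half of the Newtonian value.

The Theorem applies to initial-value problems of the type simulated in Ref. [6], where a hydrostatic envelope is opened to outflow. The steady $L_1$ rates reported there lie below the classical values, as it requires. In the equal-mass adiabatic run without the Coriolis force, the deficit is only 4%.

## V. Summary

We have obtained the optically thin and optically thick RLO functions without a PN expansion, in Eqs. (8), (12) and (15). They bound steady flows. Equations (13) and (17) extend the bounds to time-dependent flows with shocks, with an optimal constant in the isothermal case. For narrow streams the geometry enters through $N_L$ and the invariant $\mathcal G$. These are given at 2PN order for all mass ratios by Eqs. (25)–(27), and $\mathcal G$ is given in Kerr spacetime by Eq. (28).

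The results have the following limits.

- They bound the true rate and do not determine it. For ultracompact stellar binaries, the reduction by the Coriolis force is much larger than any PN correction.
- We have not shown that the prefactor in Eq. (17) is optimal.
- The metric is held fixed, so the bounds apply over times in which the orbit and the donor's field change little.
- The explicit coefficients of Sec. III treat the donor as a point mass. An extended donor requires its own metric in Eq. (5), and a stellar model is needed to relate $\Delta\phi$ to its radius.

We have not revisited the variable-mass orbital dynamics or the waveforms of Ref. [11].

## Appendix A: Effective cross sections at the inner Lagrangian point

The gradient of $\phi$ vanishes at $L_1$, so the Hessian of $\phi|_S$ has eigenvalues $\lambda_y$ and $\lambda_z$. By the Morse lemma there are coordinates on $S$ in which $\delta\equiv\phi-\phi_L=\frac12(\lambda_yy^2+\lambda_zz^2)$ exactly, and $dA=[1+O(|y|+|z|)]\,dy\,dz$. The linear terms cancel around each ellipse of constant $\delta$. The area $Q(\delta)$ below the level $\delta$ therefore satisfies

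$$N\frac{dQ}{d\delta}=\frac{2\pi\mathcal G}{\omega^2}\,[1+O(\delta)] . \tag{A1}$$

All error terms refer to a fixed spacetime.

### 1. Optically thin stream

The integrand of Eq. (12) is $Ne^{\Delta\phi/w}e^{-\delta/w}$. The part of $S$ away from $L_1$ contributes an exponentially small fraction. By Eq. (A1) the integral is $(2\pi\mathcal G/\omega^2)\,w\,e^{\Delta\phi/w}[1+O(w)]$. Also $(1-w)^{(1-w)/2w}=e^{-1/2}[1+O(w)]$. This gives Eq. (14).

### 2. Optically thick stream

Equation (15) gives $\ln H=\alpha\tau+O(\tau^2)$, and hence

$$j=(\Gamma K)^{-n}\Big(\frac{\ln H}\alpha\Big)^\alpha[1+O(\ln H)] .$$

On $S$ we have $\ln(\mathcal B_0/N)=\Delta\phi-\delta$. Integrating over $0\le\delta\le\Delta\phi$ gives Eq. (16).

For Eq. (17), put $b=\ln(\mathcal B/N_L)$ and $b_\Lambda=\ln(\Lambda/N_L)=\frac{\alpha+2}{\alpha+1}\Delta\phi$. To relative order $\Delta\phi$,

$$\frac{\Lambda-\mathcal B}{\Lambda-\mathcal B_0}=\frac{(\alpha+1)(b_\Lambda-b)}{\Delta\phi}.$$

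The supremum in Eq. (11) follows from

$$\max_{\delta\le b\le b_\Lambda}(b_\Lambda-b)(b-\delta)^\alpha=\frac{\alpha^\alpha}{(\alpha+1)^{\alpha+1}}(b_\Lambda-\delta)^{\alpha+1}.$$

We integrate over $0\le\delta\le b_\Lambda$ and divide by the corresponding integral $\Delta\phi^{\alpha+1}/(\alpha+1)$ in Eq. (16). The ratio is

$$\frac{(\alpha+1)^2}{\Delta\phi^{\alpha+2}}\,\frac{\alpha^\alpha}{(\alpha+1)^{\alpha+1}}\,\frac{b_\Lambda^{\alpha+2}}{\alpha+2}=\frac{\alpha^\alpha(\alpha+2)^{\alpha+1}}{(\alpha+1)^{2\alpha+1}} .$$

## Appendix B: Reduction of the 2PN metric

Through 2PN order, the harmonic metric in Eq. (2.5) of Ref. [17] reads

$$g_{00}=-e^{-2V}+8\hat X+8V_iV_i,\quad g_{0i}=-4V_i-8\hat R_i,\quad g_{ij}=e^{2V}\delta_{ij}+4\hat W_{ij}.$$

The spatial part of $k$ is $\mathbf k=\omega(-y,\;x+3\eta\chi\epsilon^2,\;0)$. Therefore

$$1-N^2=1-e^{-2V}+8\hat X+8V_iV_i+2g_{0i}k^i+e^{2V}\mathbf k^2+4\hat W_{ij}k^ik^j . \tag{B1}$$

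We specialize the point-mass potentials in Appendix B of Ref. [17] to a circular orbit, and drop the radiation-reaction terms. Here $r_A$ is the full distance to body $A$, $\mathbf n_A$ is the unit vector from that body, and $\Sigma=r_1+r_2+1$. Terms with an explicit factor $y^2$ are needed only on the segment, where $\Sigma=2$.

The scalar potential is $V=\epsilon U+\epsilon^2V^{(1)}+\epsilon^3V^{(2)}$, with

$$
\begin{aligned}
V^{(1)}={}&\eta\sum\Big[\frac{3X_2-2+x}{2r_1}-\frac{X_2y^2}{2r_1^3}\Big],\\
V^{(2)}={}&\eta\sum\Big[\frac{12-20X_2-5X_2^3+(2X_2^2-12)x+3X_2x^2}{8r_1}-\frac{xr_1}8\\
&\qquad-y^2\Big(\frac{X_2^3-6X_2+3X_2^2x}{4r_1^3}+\frac{X_2}{2r_1}\Big)\Big].
\end{aligned}
$$

The other terms of Eq. (B1) are $V_iV_i=\epsilon^3\eta^2(1/r_1-1/r_2)^2$ and

$$
\begin{aligned}
\frac{8\hat X}{\epsilon^3}={}&\sum\Big\{\frac{2X_1^3}{3r_1^3}-\frac{\eta^2}{r_1^2}+\eta\Big[-\frac{8\chi}{r_1}+\frac{8(1+r_1)}{r_1\Sigma}-\frac{4\eta}\Sigma\Big]\\
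&\quad+\eta X_1\Big[\frac{2(r_2^2-r_1^2-1)}{r_1^2}-\frac{4(r_2-r_1)+5+(\mathbf n_1\cdot\mathbf n_2)^2}{r_2}-8H_1\Big]\\
&\quad+\eta y^2\Big[\frac\eta{r_1^4}-\frac4{r_1^3}-\frac2{r_1^2}-\frac\eta{r_1r_2}\Big]\Big\},\\[4pt]
2g_{0i}k^i={}&-8\epsilon^2\kappa\eta\sum\frac x{r_1}+2\epsilon^3\eta\sum\Big\{x\Big[\frac{X_1}{r_1^2}-\frac{4X_2^2}{r_1}+X_2\Xi\Big]\\
&\quad+y^2\Big[\frac{2X_2^2x}{r_1^3}-\frac\eta{r_1^4}-\frac{X_2(3+X_2)}{r_1r_2}+\frac{X_2-4X_1}{r_1}\Big]\Big\},\\[4pt]
\frac{4\hat W_{ij}k^ik^j}{\epsilon^3}={}&\sum\Big\{x^2\Big(\frac{4\eta}\Sigma-\frac{X_1^2}{r_1^2}\Big)\\
&\quad+y^2\Big[\frac{\eta^2}{r_1^4}-\frac{X_1^2}{r_1^2}-\frac{4\eta X_2}{r_1}-\eta\Big(1+\frac{X_2}{r_1}\Big)\Big(1+\frac{X_1}{r_2}\Big)\Big]\Big\}.
\end{aligned}
$$

The two auxiliary functions are

$$
\begin{aligned}
H_1&=-\frac{(1-r_2)^2(1+r_2)}{2r_1^3}+\frac{(3r_2+1)(r_2-1)}{4r_1^2}-\frac14,\\
\Xi&=3r_1-2r_2-\frac{r_2^2+3}{r_1}+\frac8{r_2}-\frac4\Sigma .
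\end{aligned}
$$

Equation (B1) now has the form $\epsilon[\mathcal F(r_1,r_2,x)+y^2Y]$. On the segment, $\partial_z^2$ acts on $\mathcal F$ as $\mathcal D=r_1^{-1}\partial_{r_1}+r_2^{-1}\partial_{r_2}$, and so does $\partial_y^2$. Hence $f=\mathcal F/2$, $C=-\mathcal D\mathcal F/2$ and $B=C-Y$.

The required values on the segment are

$$
\begin{aligned}
H_1&=1-\frac2{r_1},&\mathcal DH_1&=\frac5{r_1^3},\\
(\mathbf n_1\cdot\mathbf n_2)^2&=1,&\mathcal D(\mathbf n_1\cdot\mathbf n_2)^2&=-\frac2{r_1^2r_2^2},\\
\Xi&=4r_1-2-\frac4{r_1}+\frac8{r_2},&\mathcal D\Xi&=\frac4{r_1^3}-\frac2{r_1^2}+\frac3{r_1}-\frac8{r_2^3}-\frac1{r_2},\\
\Sigma^{-1}&=\frac12,&\mathcal D\Sigma^{-1}&=-\frac1{4r_1r_2}.
\end{aligned}
$$

Repeated use of $1/(r_1r_2)=1/r_1+1/r_2$ separates every product. Collecting the poles in $r_1$, and writing the polynomial remainder in terms of $x$, gives Eqs. (20) and (21).

For Eq. (22), the determinant of the $(t,y)$ block of the metric is unchanged by passing to the corotating frame. Thus $N^2\sigma_{yy}=-g_{00}g_{yy}+O(\epsilon^3)$, and $\ln\mathcal M=V+2\hat W_{yy}+2\hat W_{zz}$. On the segment,

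$$\hat W_{yy}=\epsilon^2\sum\Big(\frac\eta2-\frac{X_1^2}{4r_1^2}\Big),\qquad \hat W_{zz}=\hat W_{yy}-\epsilon^2\sum\frac{\eta X_2}{r_1},$$

and Eq. (22) follows.

The finite-mass-ratio terms can be tested against the vacuum identity $\Box(k^2)=\frac12(dk)_{\mu\nu}(dk)^{\mu\nu}$. At the midpoint of an equal-mass binary it reads

$$2\epsilon\Big(f''-\frac{g_{xx}}{g_{yy}}B-\frac{g_{xx}}{g_{zz}}C\Big)=\frac{(dk)_{xy}^2}{g_{yy}} .$$

There the metric gives $(dk)_{xy}=\omega(2-8\epsilon^2)$ and $(g_{xx},g_{yy},g_{zz})=1+4\epsilon+(\frac72,\frac{13}2,\frac92)\epsilon^2$. Equations (20) and (21) give

$$f''=17-\tfrac{315}4\epsilon+\tfrac{1009}4\epsilon^2,\quad B=7-\tfrac{129}4\epsilon+\tfrac{2057}{16}\epsilon^2,\quad C=8-33\epsilon+\tfrac{1767}{16}\epsilon^2 .$$

Both sides of the identity equal $4\epsilon-27\epsilon^2+\frac{169}2\epsilon^3$.
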